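\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Graph 3-braid groups and right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 3-braid group of a graph is a right-angled Artin group if and only if the graph topologically contains none of ten explicit graphs. This settles the three-strand case of a conjecture of Kim, Ko and Park and completes the classification for all braid indices $\ge3$. When one of the ten graphs occurs, the group is not even a retract of a right-angled Artin group.
\end{abstract}

\maketitle

\section{Introduction}

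The $n$-braid group $B_n\Gamma$ of a finite connected graph $\Gamma$ is the fundamental group of the space $UC_n\Gamma$ of $n$-point subsets of $\Gamma$. A \emph{right-angled Artin group} is given by finitely many \emph{standard generators} and by relations saying that certain pairs of them commute. The comparison of the two classes goes back to Ghrist \cite{Gh}. Crisp and Wiest \cite{CW} showed that every graph braid group embeds in a right-angled Artin group, and the question is which ones are themselves of this kind.

We say that $\Gamma$ \emph{contains} $\Gamma'$ if $\Gamma'$ embeds topologically in $\Gamma$. Connolly and Doig \cite{CD} answered the question for linear trees, and Farley and Sabalka \cite{FS} for all trees. Kim, Ko and Park \cite{KKP} proved that for $n\ge5$, $B_n\Gamma$ is a right-angled Artin group exactly when $\Gamma$ contains neither of two graphs. They called a minimal graph whose $n$-braid group is not a right-angled Artin group an \emph{$n$-nucleus}. They conjectured that for every $n\ge2$ the group $B_n\Gamma$ is a right-angled Artin group if and only if $\Gamma$ contains no $n$-nucleus, and that there are four 4-nuclei and ten 3-nuclei. Ko, La and Park \cite{KLP} proved the case $n=4$. For $n=3$, the graphs with hyperbolic braid group were determined by Genevois \cite{Ge} and those with free braid group by An and Oh \cite{AO}, following \cite{App}. Right-angled Artin subgroups are studied in \cite{AOP}. To our knowledge the conjecture has remained open for $n=3$, and we prove it here.

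A vertex is \emph{essential} if its valency is at least 3, and a \emph{cycle} is an embedded circle. Let $\Theta$ and $\Theta_4$ consist of two \emph{poles} joined by three and four \emph{arcs}, respectively. Let $\Delta$ be a triangle with two of its edges doubled. A \emph{lollipop} is a loop with a pendant edge, and it is attached by its free end. Our ten graphs are:
\begin{itemize}
\item[$N_1$:] $\Theta$ with a pendant edge attached inside each of two arcs;
\item[$N_2$:] $\Theta_4$;
\item[$N_3$:] a triangle with all edges doubled;
\item[$N_4$:] a square with two opposite edges doubled;
\item[$N_5$:] $\Theta$ with a loop attached inside one arc;
\item[$N_6$:] a cycle with loops attached at two distinct points;
\item[$N_7$:] a tripod with two lollipops attached at one of its ends;
\item[$N_8$:] $\Theta$ with a loop at one pole and a lollipop at the other;
\item[$N_9$:] $\Theta$ with a lollipop at each pole;
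\item[$N_{10}$:] $\Delta$ with a lollipop at one trivalent vertex.
\end{itemize}

\begin{thma}
If $\Gamma$ contains none of $N_1,\dots,N_{10}$, then $B_3\Gamma$ is a right-angled Artin group.
\end{thma}

\begin{thmb}
If $\Gamma$ contains one of $N_1,\dots,N_{10}$, then $B_3\Gamma$ is not a retract of any right-angled Artin group. In particular it is not a right-angled Artin group.
\end{thmb}

It follows that there are exactly ten 3-nuclei (Corollary~\ref{cor:nuclei}). We have not matched our list against the drawings in \cite{KKP}; what we confirm is the predicted number.

Some cases of the last sentence of Theorem~B were known. Non-planar graphs, and graphs containing $N_7$ in which no cycle has two essential vertices, are treated in \cite{KKP}. Graphs containing $N_2$ are treated by Ko and Park \cite{KP}. The recent preprint \cite{Deg} studies when the cohomology ring is generated in degree one, which is a necessary condition here. Its obstructions for three particles overlap with Theorem~B, notably for two disjoint cycles in a bridgeless subgraph, and we claim no priority for such cases. It also records a suggestion of Park that points meeting all cycles, in the pieces left after cutting bridges, may be relevant to the classification. The hubs of \S\ref{ss:thma} are such points.

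In \S\ref{s:two} we cut a graph containing no $N_i$ into a chain of simple pieces and prove Theorem~A by assembling compatible presentations of their braid groups. Keeping track of the subgroups $B_1\le B_2\le B_3$ at a pendant edge is an idea of \cite{CD}. Decompositions of the kind we use appear in \cite{Gh,ADK,Be}.

In \S\ref{s:three} we prove Theorem~B for $N_1$ and $N_2$. The obstruction for $N_1$ is that the permutation homomorphism does not lift to the infinite dihedral group. The computation behind it is related to the way An and Maci\k{a}\.zek \cite{AM} recover planar braid relations from graph braids.

In \S\ref{s:four} we compare centralizers in graph braid groups and in right-angled Artin groups. The comparison forces certain 2-braid subgroups to be retracts of $B_3\Gamma$, and this excludes the other eight graphs. We close in \S\ref{s:five} with the questions that remain.

\section{Cubical configuration spaces and their markings}\label{s:two}

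\subsection{Cubical configuration spaces}\label{ss:model}
Loops and multiple edges are allowed. We delete vertices of valency one and call an edge with a free end a \emph{ray}. Vertices of valency two are suppressed unless stated otherwise. Thus a component of the complement of a vertex is again a graph, possibly a single open edge.

We use the cube complex $X_n(\Gamma)$ of \'Swi\k{a}tkowski \cite{Sw}, in the notation of \cite{ADK}. Its cells are the monomials of degree $n$ in the edges, vertices and half-edges of $\Gamma$ such that, for each vertex $v$, at most one factor is $v$ or a half-edge at $v$. The half-edge $e_v$ of an edge $e$ at $v$ is an interval oriented from $v$ to $e$, and a monomial with $i$ half-edge factors is an $i$-cube. This complex is homotopy equivalent to $UC_n\Gamma$. Vertices of valency two may be retained, and the map of complexes that suppresses them is a homotopy equivalence; see also \cite{CL}. A 1-cell is a \emph{move} at the vertex of its half-edge, and its other factors are its \emph{spectators}. Multiplication by an edge $e$ embeds $X_{n-1}(\Gamma)$ in $X_n(\Gamma)$ as a subcomplex $eX_{n-1}(\Gamma)$.

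For a component $K$ of $\Gamma-x$, let $\partial K$ be the set of half-edges at $x$ that lie in $K$. If $K$ has a vertex, we regard them as rays of $K$. Put $\hat K=K\cup\{x\}$, retaining $x$ as a vertex whatever its valency. Then $X_n(\hat K)$ is obtained from $X_n(K)$ and $xX_{n-1}(K)$ by attaching a cylinder $hX_{n-1}(K)$ for each $h\in\partial K$.

A \emph{star} $S$ has one vertex and only rays. Each $X_n(S)$ is a graph, $X_1(S)$ is a tree, and for distinct edges $a,b$,
\begin{equation}\label{eq:star}
aX_1(S)\cap bX_1(S)=\{ab\},\qquad aX_2(S)\cap bX_2(S)=abX_1(S).
\end{equation}

Let $e_1,e_2,e_3$ be edges at $v$. Write $v_{ij}[m]$ for the path $e_im\to vm\to e_jm$, abbreviating the spectators $m$ by their indices. The loop
\[
y=v_{32}[3]\,v_{31}[2]\,v_{23}[1]\,v_{13}[3]
\]
at $e_3^2$ is an \emph{exchange} at $v$. It transposes two particles inside a small tripod.

Now let $\Theta$ have poles $u,v$ and edges $e_1,e_2,e_3$, and let $S=\Theta-u$. For a path $\pi$ from $m$ to $m'$ in $X_{n-1}(S)$, the squares of $X_n(\Theta)$ give
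\begin{equation}\label{eq:square}
(e_i\pi)\,u_{ij}[m']\simeq u_{ij}[m]\,(e_j\pi).
\end{equation}
Define loops at $e_3^3$ by
\[
\sigma=e_3y,\qquad \sigma_i=v_{3i}[33]\,(e_iy)\,v_{i3}[33],\qquad \tau_i=u_{3i}[33]\,v_{i3}[33]\qquad(i=1,2).
\]
By \eqref{eq:square}, $\sigma_i=\tau_i^{-1}\sigma\tau_i$. Part (1) of the next lemma is well known \cite{KP,ADK}.

\begin{lem}\label{lem:theta}
{\rm(1)} The exchanges at $u$ and at $v$ agree in $H_1(B_2\Theta;\Z_2)$.

{\rm(2)} Multiplication by $e_3$ induces an isomorphism $B_2\Theta\to B_3\Theta$.
\end{lem}

\begin{proof}
(1) By \eqref{eq:square}, the cycle $y=(v_{32}[3]-v_{32}[1])+(v_{31}[2]-v_{31}[3])$ is homologous to $(u_{31}[3]-u_{31}[2])+(u_{23}[3]-u_{23}[1])$. This is the negative of the exchange at $u$.

(2) The graph $Y=X_2(S)$ has fundamental group $\langle y\rangle$, and $X_3(S)=e_3Y\cup e_1Y\cup e_2Y$. By \eqref{eq:star}, for $i=1,2$ the graph $e_iY$ meets the union of the preceding ones in a tree containing $e_ie_3^2$. So $\pi_1X_3(S)$ is free on $\sigma,\sigma_1,\sigma_2$. Attaching $uY$ and the three cylinders adds the generators $\tau_i$ and the relations $\sigma_i=\tau_i^{-1}\sigma\tau_i$. Hence $B_3\Theta$ is free on $\sigma,\tau_1,\tau_2$. Since $X_1(S)$ is a tree, $B_2\Theta$ is free on $y$ and the two loops $u_{3i}[3]v_{i3}[3]$. Multiplication by $e_3$ matches these bases.
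\end{proof}

\subsection{Markings}
Let $A$ be a right-angled Artin group with fixed standard generators. A subgroup generated by some of them is \emph{standard}. A \emph{marking} of a connected complex $X$ labels its oriented 1-cells by elements of $A$ so that the boundary of each square has label 1 and the induced map $\pi_1X\to A$ is an isomorphism. Any isomorphism $\pi_1X\to A$ comes from a marking.

A subcomplex $Y$ is \emph{standard} if the labels of its 1-cells generate a standard subgroup $A_Y$, and any two of its 0-cells are joined by a path in $Y$ with label 1. The labels of the loops of $Y$ at any 0-cell then form exactly $A_Y$. A marking of $X_3(\Gamma)$ is \emph{adapted} to a ray $L$ if $LX_2(\Gamma)$ and $L^2X_1(\Gamma)$ are standard.

Given elements $\gamma(z)\in A$ at the 0-cells, we obtain a new marking by changing the label $\lambda$ of each 1-cell from $z$ to $z'$ into $\gamma(z)\lambda\gamma(z')^{-1}$. Taking for $\gamma$ the labels of paths in a spanning tree gives the following.
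\begin{itemize}
\item[(G)] If the labels of the loops of a connected subcomplex $Y$ at $o$ form a standard subgroup, then $Y$ can be made standard by such a change at the 0-cells of $Y-\{o\}$. Any standard subcomplex containing $Y$ remains standard.
\end{itemize}

\begin{lem}\label{lem:bridge}
Let $\Gamma$ be obtained by merging a ray of $W$ and a ray of $W'$ into one edge $e$. Suppose that $X_3(W')$ has a marking adapted to $e$, and that $X_3(W)$ has a marking in which $e^2X_1(W)$ is standard. Suppose also that $eX_2(W)$ is standard or that $W'$ is a tree. Then $X_3(\Gamma)$ has a marking with the following property. If $RX_2(W)$, $R^2X_1(W)$ or $xX_2(W-x)$ is standard, where $R\neq e$ is a ray and $x$ is a vertex of $W$, then so is the corresponding subcomplex for $\Gamma$.
\end{lem}

\begin{proof}
The complex $X_3(\Gamma)$ is the union of the products $X_i(W)\times X_{3-i}(W')$ for $0\le i\le3$. Each meets the union of the preceding ones in $X_{i-1}(W)\times X_{3-i}(W')$. By van Kampen's theorem at $e^3$, the group $B_3\Gamma$ is the quotient of $B_3W*B_3W'$ in which the loops of $eX_2(W)$ commute with those of $e^2X_1(W')$, and the loops of $e^2X_1(W)$ commute with those of $eX_2(W')$. If $W'$ is a tree, the first condition is vacuous and $e^2X_1(W')$ has trivial labels. In either case the quotient is a right-angled Artin group on the union of the two sets of standard generators.

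Label a move in $W$ by replacing its spectators outside $W$ by $e$ and using the marking of $X_3(W)$. Label moves in $W'$ symmetrically. A square with both half-edges on one side is labelled as a square of that side. A square with one half-edge on each side gives one of the commutators above. So this is a marking.

The labels of $R^{3-i}X_i(\Gamma)$ are those of $R^{3-i}X_i(W)$ together with those of $e^{3-i}X_i(W')$. From any of its 0-cells we can first bring the particles of $W'$ to $e$ along a path with label 1, and then move inside $R^{3-i}X_i(W)$. Hence it is standard. The same argument applies to $xX_2(\Gamma-x)$.
\end{proof}

\begin{lem}\label{lem:tree}
If $e$ is a ray of a tree $T$, then $X_3(T)$ has a marking adapted to $e$.
\end{lem}

\begin{proof}
For a star $S$, the trees $\ell^2X_1(S)$ are pairwise disjoint as $\ell$ runs over the rays. For $\ell\ne e$, each meets $eX_2(S)$ in one 0-cell. Choose a spanning tree of $X_3(S)$ that contains all of them and a spanning tree of $eX_2(S)$. Label it by 1, and label the other 1-cells by free generators. For a general tree, start from the star at the end of $e$ and attach the remaining subtrees by Lemma~\ref{lem:bridge} and induction.
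\end{proof}

\subsection{Petals}
A \emph{petal} at a vertex $x$ is a component $K$ of $\Gamma-x$ that is a tree. It is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $|\partial K|\le2$;
\item $\partial K=\{a,a',b\}$, where $a,a'$ are rays at the same vertex of $K$;
\item $\partial K=\{a,a',b,b'\}$, where $a,a'$ are rays at one vertex of $K$ and $b,b'$ are rays at another.
\end{itemize}

\begin{lem}\label{lem:petal}
If $K$ is an admissible petal at $x$, then $X_3(\hat K)$ has a marking in which $xX_2(K)$ is standard.
\end{lem}

\begin{proof}
If $K$ is a single edge, then $X_3(\hat K)$ is a graph and $xX_2(K)$ is a point. If $\partial K=\{e\}$, then $X_3(\hat K)$ is the mapping cylinder of $eX_2(K)\subset X_3(K)$, and Lemma~\ref{lem:tree} applies. Otherwise $\partial K$ consists of $a,b$ and possibly $a',b'$. Let
\[
f_0=a,\ w_1,\ f_1,\ \dots,\ w_k,\ f_k=b
\]
be the edges and vertices along the arc from $a$ to $b$ in $K$. By Lemmas~\ref{lem:bridge} and~\ref{lem:tree} we may assume that all other edges of $K$ are rays, provided that we also make $\ell^2X_1(\hat K)$ standard for each ray $\ell\notin\partial K$.

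\emph{A marking of $X_3(K)$.} Let $S_i$ be the star at $w_i$ and $Y_i=X_2(S_i)$. Let $J_i$ be the set of edges of $S_i$ pointing toward $\partial K$. It consists of $f_{i-1}$, $f_i$ and at most one more edge, namely $a'$ for $i=1$ or $b'$ for $i=k$. Choose a spanning tree $T_i$ of $Y_i$ containing the tree $U_i=f_{i-1}X_1(S_i)\cup f_iX_1(S_i)$. Let $Q_i$ be the free group on the 1-cells of $Y_i$ outside $T_i$.

By \eqref{eq:star}, $f_{i-1}T_i\cup f_iT_i$ is a tree in $X_3(S_i)$. If $J_i$ has a third edge $h$, then $hY_i$ meets $f_{i-1}Y_i\cup f_iY_i$ in $hU_i$, and we add the 1-cells of $hT_i$ outside $hU_i$. For each ray $\ell\notin\partial K$ at $w_i$ we add the 1-cell $\ell^2(f_{i-1})_{w_i}$. Extend the resulting tree to a spanning tree of $X_3(S_i)$, and label the other 1-cells by free generators. These include the distinct 1-cells
\[
hz\quad(h\in J_i,\ z\notin T_i),\qquad g_{\ell,h}=\ell^2h_{w_i}\quad(h\in J_i-\{f_{i-1}\}).
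\]
This marking is adapted to $f_{i-1}$ and $f_i$. So the proof of Lemma~\ref{lem:bridge} marks $X_3(K)$ by the free group on all these generators. A move at $w_i$ is labelled after replacing each spectator outside $S_i$ by the edge of $S_i$ pointing toward it. The same rule marks $X_2(K)$ by $Q=Q_1*\dots*Q_k$, with every $X_2(S_i\cup\dots\cup S_j)$ standard. We use this marking on $xX_2(K)$.

\emph{The cylinders.} For $h\in\partial K$ and a 0-cell $m$ of $X_2(K)$, write $t_h(m)$ for the label of the 1-cell $h_xm$. The labels on $aX_2(K)$ are those of $X_2(K)$, with each generator $z$ of $Q_i$ renamed $f_{i-1}z$. So we can take $t_a(m)=1$ for all $m$, and this cylinder imposes $f_{i-1}z=z$. Likewise $t_b(m)$ is a single new generator $t$, and that cylinder imposes $f_iz=t^{-1}zt$. These relations eliminate the generators $f_{i-1}z$ and $f_iz$.

If $a'$ is present, take $\alpha=t_{a'}(f_1^2)$ as a new generator. At $f_1^2$ we have
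\[
\pi_1X_2(K)=\pi_1Y_1*\pi_1X_2(S_2\cup\dots\cup S_k),
\]
the second factor being trivial if $k=1$. Over the second factor, the spectators $a'$ and $a$ give the same labels. So $t_{a'}(m)=\alpha$ there, and the relations are $[\alpha,Q_i]=1$ for $i>1$. A generator $z$ of $Q_1$ gives a relation $\alpha^{-1}z\alpha=\omega\,(a'z)\,\omega'$. Here $\omega,\omega'$ are labels of paths in $a'T_1$, hence words in $Q_1$ and $t$. This relation eliminates $a'z$.

If $b'$ is present, put $t_{b'}(f_{k-1}^2)=\beta t$. In the same way we get $[\beta,Q_i]=1$ for $i<k$ and eliminate the generators $b'z$. What remains is a right-angled Artin presentation in which $xX_2(K)$ is standard and no $g_{\ell,h}$ occurs in a relation.

\emph{The rays.} Let $\ell\notin\partial K$ be a ray at $w_i$. For $h\in\partial K$, consider the direct path from $x\ell^2$ through $h$ to $w_i\ell^2$ in $\ell^2X_1(\hat K)$. Its label is
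\begin{itemize}
\item $1$ for $h=a$, and $tg_{\ell,f_i}^{-1}$ for $h=b$;
\item $\alpha$ for $h=a'$ if $i>1$, and $\beta tg_{\ell,f_i}^{-1}$ for $h=b'$ if $i<k$;
\item $t_h(\ell^2)g_{\ell,h}^{-1}$ in the other cases, where $t_h(\ell^2)$ is a word in $Q,t,\alpha,\beta$.
\end{itemize}
Replace the free generators $g_{\ell,f_i}$ and $g_{\ell,h}$ by $tg_{\ell,f_i}^{-1}$ and $t_h(\ell^2)g_{\ell,h}^{-1}$. Then the loops of $\ell^2X_1(\hat K)$ at $x\ell^2$ give a standard subgroup. These subcomplexes are pairwise disjoint and meet $xX_2(K)$ only in $x\ell^2$, so (G) finishes the proof.
\end{proof}

\begin{lem}\label{lem:bigon}
Let a petal $K$ at $x$ be a star with $\partial K=\{a,b\}$, and let $L$ be another ray of $K$. Then $X_3(\hat K)$ has a marking adapted to $L$ in which $xX_2(K)$ is standard.
\end{lem}

\begin{proof}
Let $w$ be the vertex of $K$. The complex $X_3(\hat K)$ is 2-dimensional. Its squares are $e_wg_xm$, where $e,m$ are edges and $g\in\{a,b\}$. Let $g'$ denote the other element of $\{a,b\}$. Collapse the squares in the following order, each through the indicated side, which is free at that stage:
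\[
\begin{array}{lll}
\text{square}&\text{side}&\\ \hline
e_wg_xm&e_wgm&m\ne L,g'\\
e_wg_xg'&g_xeg'&e\ne L\\
L_wg_xg'&wg_xg'&\\
e_wg_xL&g_xeL&e\neq L\\
L_wg_xL&wg_xL&
\end{array}
\]
The first three steps do not touch $LX_2(\hat K)$, and the last two take place inside it. No step touches $xX_2(K)$ or $L^2X_1(\hat K)$. Thus $X_3(\hat K)$ collapses to a graph, and $LX_2(\hat K)$ collapses to a subgraph $Y$.

The graph $Y$ meets $xX_2(K)$ in the tree $xLX_1(K)$, and this tree meets $L^2X_1(\hat K)$ in one 0-cell. So some spanning tree restricts to spanning trees of $L^2X_1(\hat K)$, $Y$ and $xX_2(K)$. The associated marking by a free group extends over the collapsed cells and has the required properties.
\end{proof}

\begin{lem}\label{lem:thetaend}
Let $E$ be obtained from $\Theta$ by attaching rays at one interior point $p$ of an arc, and let $L$ be one of them. Then $X_3(E)$ has a marking adapted to $L$.
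\end{lem}

\begin{proof}
Let $W=\Theta-p$. It is a cycle with a ray $a$ at $u$ and a ray $f$ at $v$. In $X_2(W)$, collapse the squares $e_ue'_v$ with $e'\ne f$ through $e_ue'$, and then the squares $e_uf_v$ through $e_uv$. The resulting graph contains $aX_1(W)$ and $fX_1(W)$, which meet only in $af$. Hence $Q=\pi_1(X_2(W),a^2)$ has a free basis containing generators $c$ and $c'$ of the fundamental groups of these two subgraphs. Attaching the cylinders at $p$ gives
\[
B_1\Theta=\langle c,s\rangle,\qquad B_2\Theta=\langle Q,t\mid tct^{-1}=c'\rangle .
\]
By Lemma~\ref{lem:theta}(2), multiplication by $a$ identifies $B_2\Theta$ with $B_3\Theta$.

Let $Z$ be the graph whose vertices are the monomials $\mu$ of degree $|\mu|\le3$ in the rays at $p$, with an edge from $\mu$ to $\mu\ell$ for each ray $\ell$ when $|\mu|\le2$. Then $X_3(E)$ is a graph of spaces over $Z$. The vertex space at $\mu$ is $\mu X_{3-|\mu|}(\Theta)$, based at $\mu a^{3-|\mu|}$. The edge space from $\mu$ to $\mu\ell$ is $X_{2-|\mu|}(W)$, attached by multiplication by $\mu p$ and by $\mu\ell$. Multiplication by $p$ is homotopic to multiplication by $a$. So the edge groups are $Q$, $\langle c\rangle$ and 1 for $|\mu|=0,1,2$, and each is included in the evident way.

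Order the rays with $L$ first. Join each $\mu\ne1$ to $\mu/\ell$, where $\ell$ is the last ray dividing $\mu$. This spanning tree of $Z$ restricts to spanning trees on the multiples of $L$ and on the multiples of $L^2$. The group $B_3E$ is generated by $Q$, by elements $t_\mu$ for $|\mu|\le1$ and $s_\mu$ for $|\mu|=2$, and by one element $r$ for each edge outside the tree. The relations are
\[
t_\mu ct_\mu^{-1}=c',\qquad [r,c]=1\ \text{ if $r$ joins degree 1 to degree 2}.
\]
Eliminate $c'$ using $t_L$, and replace each other $t_\mu$ by $t_L^{-1}t_\mu$. All relations now say that a generator commutes with $c$.

The subcomplexes $LX_2(E)$ and $L^2X_1(E)$ lie over the multiples of $L$ and of $L^2$. At $L^2a$, the loops of the first give the subgroup generated by the basis of $Q$ without $c'$, by $t_L$, and by the $s_\mu$ and $r$ lying over the multiples of $L$. The loops of the second give $\langle c,s_{L^2}\rangle$. Both subgroups are standard, and we apply (G) twice.
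\end{proof}

\begin{lem}\label{lem:hub}
Suppose that all components $K_0,K_1,\dots$ of $M-x$ are petals, and that each $X_3(\hat K_j)$ has a marking $\lambda_j$ in which $xX_2(K_j)$ is standard.
\begin{itemize}
\item[(1)] $X_3(M)$ has a marking.
\item[(2)] If $\lambda_0$ is adapted to a ray $L$ of $\hat K_0$, the marking can be chosen adapted to $L$. Here $xX_2(K_0)$ need not be standard if $|\partial K_j|=1$ for all $j\ne0$.
\item[(3)] If $\lambda_0$ and $\lambda_1$ are adapted to rays $L$ and $R$, and every other $K_j$ is a single edge, the marking can be chosen adapted to both $L$ and $R$.
\end{itemize}
\end{lem}

\begin{proof}
Record the number of particles in $K_j$ as the exponent of a variable $k_j$. Let $Z$ be the graph whose vertices are the monomials of degree 2 or 3 other than the $k_j^3$. It has an edge $(h,\nu)$ from $\nu$ to $\nu k_j$ for each $h\in\partial K_j$ and each monomial $\nu\ne k_j^2$ of degree 2. Then $X_3(M)$ is a graph of spaces over $Z$. The vertex space at $k_j^2$ is $X_3(\hat K_j)$, and the one at $k_j^2k_i$ is $X_2(K_j)\times X_1(K_i)$. The edge space at $(h,k_j^2)$ is $X_2(K_j)$. All other vertex and edge spaces are contractible.

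Let $Z_\mu$ consist of the vertices $\nu$ and the edges $(h,\nu)$ with $\mu\mid\nu$. The connected graphs $Z_{k_j^2}$ are pairwise disjoint, and for $j\ne0$ each meets the connected graph $Z_{k_0}$ in one vertex. In cases (1) and (2) we may therefore choose a spanning tree of $Z$ that restricts to spanning trees of $Z_{k_0}$ and of all $Z_{k_j^2}$. In case (3), start with spanning trees of $Z_{k_0^2}$, $Z_{k_0k_1}$ and $Z_{k_1^2}$; their union is a tree. Extend it in $Z_{k_0}$ and in $Z_{k_1}$, whose intersection is $Z_{k_0k_1}$, and then in $Z$. Let $\zeta$ label the edges of the tree by 1 and the other edges by new generators.

Let $Q_j$ be the group generated by the labels of $xX_2(K_j)$. Let $A$ be the free product of the groups of the $\lambda_j$ and the free group on the new generators, modulo the relations $[Q_j,\zeta(h,k_j^2)]=1$. This is a right-angled Artin group. In the exceptional case of (2), $Z_{k_0^2}$ is a tree, so the relations for $j=0$ are vacuous.

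Fix a 0-cell $o_j$ of each $X_1(K_j)$, taking $o_0=L$ and $o_1=R$ when these rays are given. Keep the labels $\lambda_j$ on $X_3(\hat K_j)$, and label the other 1-cells as follows.
\begin{itemize}
\item A move in $K_j$ with no spectator in $K_j$ has label 1. If it has one spectator in $K_j$, replace the other by $x$ and apply $\lambda_j$.
\item A move along $h\in\partial K_j$ lying over $(h,\nu)$ has label $\zeta(h,\nu)\eta$. If it has no spectator in $K_j$, then $\eta=1$. If it has a spectator $z$ in $K_j$, then $\eta$ is the $\lambda_j$-label of a path from $xeo_j$ to $xez$ in the tree $xeX_1(K_j)$, where $e$ is the edge of $h$.
\end{itemize}
The squares over $(h,k_j^2)$ give the imposed commutators. The factor $\eta$ accounts for the squares formed by $h\in\partial K_j$ and a move in $K_j$. Each remaining square is labelled as a square of some $X_3(\hat K_j)$, or has two opposite sides labelled 1 and equal labels on the other two.

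When $K_j$ has a vertex, the part over $Z_{k_j^2}$ is $X_3(\hat K_j)\cup\bigl(X_2(K_j)\times X_1(M-K_j)\bigr)$, and the labels restrict to a marking of it. They also restrict to a marking of every other vertex space. Each remaining edge space is contractible and contains a 1-cell labelled $\zeta(h,\nu)$. Attaching these one at a time, tree edges first, shows that we have a marking of $X_3(M)$.

Finally, $LX_2(M)$ is a graph of connected spaces over $Z_{k_0}$. Let $A_0$ be the standard subgroup of $LX_2(\hat K_0)$. The labels of $LX_2(M)$ generate the standard subgroup generated by $A_0$, the $Q_j$ with $j\ne0$, and $\zeta(Z_{k_0})$. Each of its vertex spaces is standard, except possibly the spaces $LX_1(K_0)\times X_1(K_i)$, whose labels lie in $A_0$. Each tree edge of $Z_{k_0}$ has a lift to $LX_2(M)$ with label 1. A label in $A_0$ can be cancelled by a loop in $LX_2(\hat K_0)$. So, by induction along the tree, every 0-cell is reached from $L^3$ by a path with label 1. Hence $LX_2(M)$ is standard. The same argument over $Z_{k_0^2}$ applies to $L^2X_1(M)$, and symmetrically to $R$.
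\end{proof}

\subsection{Proof of Theorem A}\label{ss:thma}
A \emph{block} is a maximal connected subgraph with no cut point of its own. A \emph{core} is a maximal connected bridgeless subgraph containing a cycle. A \emph{hub} of a core is a vertex lying on all its cycles. A \emph{triad} consists of two disjoint cycles and an essential vertex on neither, such that no one of the three separates the other two.

\begin{lem}\label{lem:structure}
Suppose that $\Gamma$ has an essential vertex and contains no $N_i$.
\begin{itemize}
\item[(1)] Every block containing a cycle is homeomorphic to a circle, $\Theta$ or $\Delta$.
\item[(2)] Every core has a hub. If a core has several blocks, then its hub is its only cut vertex.
\item[(3)] There is no triad.
\item[(4)] Every petal is admissible.
\end{itemize}
\end{lem}

\begin{proof}
(1) Such a block is built from a cycle by successively attaching arcs with distinct ends. The first arc gives $\Theta$. A second arc gives $N_2$ if it joins the poles, $N_4$ if its ends are inside one arc of $\Theta$, and a graph containing $N_1$ if they are inside different arcs. Otherwise it gives $\Delta$.

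Let $x$ be the vertex of valency 4 in $\Delta$ and $uv$ the single edge, and attach a third arc. An end inside a doubled edge gives $N_1$. An arc from $x$ to $u$ or $v$ gives $N_2$, and one from $x$ to the interior of $uv$ gives $N_1$. An arc from $u$ to $v$ gives $N_3$. Any other arc has both ends on $uv$ and creates two disjoint cycles, so Menger's theorem gives $N_4$.

(2) Suppose that a core has two disjoint cycles. By (1) they lie in different blocks, so consider the chain of blocks joining these. If it has at least three members, cycles in three consecutive members form $N_6$. If it has two members, their common vertex misses one of the two cycles. It is joined to that cycle by two arcs with no other common point, and with a cycle in the other block we get $N_5$.

So any two cycles of a core meet. If there are several blocks, they therefore share one vertex, and every cycle passes through it. If there is one block, use (1).

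(3) Let $(C_1,C_2,w)$ be a triad, and let $\pi$ be an arc from $C_1$ to $C_2$ that avoids $w$ and meets the cycles only in its ends. Follow an arc from $w$ to $C_1$ avoiding $C_2$ until it first meets $C_1\cup\pi$, and do the same with the cycles interchanged. If either arc stops inside $\pi$, we get $N_7$. Otherwise their union connects $C_1$ to $C_2$ outside the interior of $\pi$. Then the cycles lie in one core, contrary to (2).

(4) Let $K$ be a petal at $x$ with $|\partial K|\ge3$. The subtree spanned by $\partial K$ forms with $x$ a block all of whose cycles contain $x$. This is $\Theta$ with pole $x$, or $\Delta$ with $x$ of valency 4. As $\Gamma$ does not contain $N_1$, two arcs of $\Theta$, or all doubled edges of $\Delta$, have no essential vertex in their interiors. So $K$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $\Gamma$ has an essential vertex. If it has at most one core, let $x$ be a hub, or any vertex if $\Gamma$ is a tree. Then Lemmas~\ref{lem:structure}(4), \ref{lem:petal} and \ref{lem:hub}(1) apply.

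Otherwise cut $\Gamma$ at the midpoint of every bridge that has cycles on both sides. We call the new rays \emph{cut rays}. Each resulting piece has at most one core. Suppose that a piece has two cut rays $L$ and $R$, and choose a cycle beyond each. Since there is no triad, every essential vertex that is not beyond $L$ or $R$ separates $L$ from $R$. In particular the piece has no third cut ray, so the pieces form a chain. By Lemma~\ref{lem:bridge} it suffices to give each piece $M$ a marking adapted to its cut rays.

\emph{Pieces with two cut rays.} The vertices $v_1,\dots,v_r$ of $M$ lie in order between $L$ and $R$. Every edge is a ray, a loop, or joins consecutive vertices. Consecutive vertices are joined by exactly two edges, since a single edge would have been cut and three edges would give $N_9$. Let $x=v_1$ if $r=1$, and otherwise let $x$ be a hub of the core of $M$. All loops and all pairs of parallel edges contain $x$. So each component of $M-x$ is a single edge, or a star $K$ with $|\partial K|=2$ that contains $L$ or $R$. The rays $L$ and $R$ lie in different components. Apply Lemmas~\ref{lem:bigon} and \ref{lem:hub}(3).

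\emph{Pieces with one cut ray $L$.} Such a piece has a core, and the vertex $p$ of $L$ lies in it. If $p$ is a hub, apply Lemmas~\ref{lem:petal} and \ref{lem:hub}(2) with $x=p$. Assume that it is not. We claim:
\begin{itemize}
\item[$(*)$] if a cycle $C$ of $M$ misses $p$, then $p$ is the only essential vertex in its component of $M-C$.
\end{itemize}
Indeed, another such vertex $w$ would separate $C$ from a cycle beyond $L$, as there is no triad. Then $w$ would be a cut vertex of the core, hence its hub, and so would lie on $C$.

Suppose that the core has several blocks, and let $x$ be its hub. Apply $(*)$ to a cycle in a block not containing $p$. It shows that the petal $K$ at $x$ containing $p$ is a star. We have $|\partial K|\ge2$, and $|\partial K|\ge3$ would give $N_8$. So Lemmas~\ref{lem:petal}, \ref{lem:bigon} and \ref{lem:hub}(2) apply.

Suppose that the core is one block. It is not a circle, as $p$ is not a hub. It is not $\Delta$ either: the vertex $p$ cannot be inside a doubled edge because of $N_1$, trivalent in $\Delta$ because of $N_{10}$, or inside the single edge because of $(*)$. So the core is $\Theta$, with $p$ inside an arc. By $(*)$ and the absence of $N_1$, the piece $M$ is a graph $E$ of Lemma~\ref{lem:thetaend} with trees attached at the poles. Start from that lemma, and add the trees at one pole and then at the other by the exceptional case of Lemma~\ref{lem:hub}(2).
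\end{proof}

\section{Graphs containing $N_1$ or $N_2$}\label{s:three}

In this section and the next we suppose that $G=B_3\Gamma$ is a subgroup of a right-angled Artin group $A$ with a retraction $r\colon A\to G$. We show that $\Gamma$ contains no $N_i$.

Let $D_\infty$ be the group of maps $z\mapsto\pm z+k$ of $\Z$. Reduction modulo 3 maps it onto the symmetric group $\Sigma_3$. The reflections are the elements that map to odd permutations.

\begin{lem}\label{lem:lift}
Every homomorphism $G\to\Sigma_3$ lifts to $D_\infty$.
\end{lem}

\begin{proof}
Extend it to $A$ using $r$. Lift the elements of $\Sigma_3$ by choosing $k\in\{0,1,2\}$. If two elements of $\Sigma_3$ commute, then one is trivial, or they are equal, or both are even. In each case their lifts commute. So the lifts of the images of the standard generators satisfy the relations of $A$.
\end{proof}

\begin{pro}\label{pro:N1}
$\Gamma$ does not contain $N_1$.
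\end{pro}

\begin{proof}
Otherwise $\Gamma$ contains a $\Theta$ whose arcs $e_1$ and $e_2$ have essential vertices of $\Gamma$ in their interiors. We use the notation of \S\ref{ss:model} for this $\Theta$. Let
\[
g_1=u_{32}[11]\,v_{23}[11],\qquad g_2=u_{31}[22]\,v_{13}[22].
\]
In $g_i$ one particle goes around a cycle while two rest on $e_i$. Put $\pi=v_{31}[3]v_{31}[1]$. By \eqref{eq:square},
\begin{align*}
(e_3\pi)\,g_1\,(e_3\pi)^{-1}
&=\tau_2\cdot v_{32}[33]\,v_{31}[23]\,v_{31}[12]\,v_{23}[11]\,v_{13}[13]\,v_{13}[33]\\
&=\tau_2\,\sigma\,\sigma_1=\tau_2\,\sigma\,\tau_1^{-1}\sigma\,\tau_1 .
\end{align*}
The second equality follows by writing out $\sigma\sigma_1$ and cancelling. Interchanging $e_1$ and $e_2$ inverts $\sigma$, so $g_2$ is conjugate to $\tau_1\sigma^{-1}\tau_2^{-1}\sigma^{-1}\tau_2$.

Let $\psi\colon G\to D_\infty$ lift the homomorphism that records the permutation of the particles. The two resting particles of $g_i$ can perform an exchange at an essential vertex inside $e_i$. So $g_i$ is even and commutes with an odd element. A translation that commutes with a reflection is trivial, and hence $\psi(g_i)=1$.

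Now $\psi(\sigma)$ is a reflection. Each $\tau_i$ permutes the particles cyclically, so $\psi(\tau_i)$ is the translation by some $m_i\not\equiv0\pmod3$. The two formulas give $m_2+2m_1=0$ and $m_1+2m_2=0$. Thus $m_1=0$, a contradiction.
\end{proof}

\begin{pro}\label{pro:N2}
$\Gamma$ does not contain $N_2$.
\end{pro}

\begin{proof}
Suppose that it contains $\Theta_4$, with poles $u,v$. By Proposition~\ref{pro:N1}, three of the arcs are edges $e_1,e_2,e_3$ of $\Gamma$. Define a map $X_3(\Gamma)\to X_3(\Theta_4)$ on the factors of a cell as follows. It fixes $u$, $v$, these three edges and their half-edges. It sends every other half-edge at $u$ or $v$ to the corresponding half-edge of $e_4$, and every remaining factor to $e_4$. This respects faces. (Collapses of this kind underlie the configuration spaces with sinks of \cite{CL}.)

On the complex of the subgraph $\Theta_4$ this map just suppresses vertices of valency two. Hence $B_3\Theta_4$ is a retract of $G$, and so of $A$. It is known that $B_3\Theta_4$ is the fundamental group of a closed orientable surface of genus 3 \cite{CL,WG}; see also \cite{App}. Thus $H_2(A)\to H_2(B_3\Theta_4)=\Z$ is onto. But $H_2(A)$ is generated by the tori of commuting pairs of standard generators. Each such pair has cyclic image in the surface group, so the map is zero.
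\end{proof}

\section{Graphs containing one of $N_3,\dots,N_{10}$}\label{s:four}

\subsection{Centralizers}
We recall the centralizer theorem of Servatius \cite{Se}. Let $g\ne1$ be a cyclically reduced element of a right-angled Artin group, and let $V$ be the set of standard generators occurring in it. Let $V^\perp$ be the set of the other standard generators that commute with all of $V$. Then the centralizer of $g$ is $P\times\langle V^\perp\rangle$, where $P\le\langle V\rangle$ is free abelian and contains $g$. Moreover $P=\langle g\rangle$ if $g$ is not a proper power and the non-commutation graph on $V$ is connected.

The next lemma uses the embedding of \cite{CW}; compare \cite{Ge,AOP}.

\begin{lem}\label{lem:centralizer}
Let $\Lambda$ be a cycle or a small tripod in a graph $\Gamma$. Let $g$ be a loop in $UC_n\Gamma$ in which one particle goes once around the cycle, or two particles perform an exchange in the tripod, while the others rest in $\Gamma-\Lambda$. Let $g'$ be the same motion with possibly different resting positions. Then any path $\omega$ with $\omega g'\omega^{-1}\simeq g$ is homotopic to a power of $g$ followed by a motion of the resting particles in $\Gamma-\Lambda$. The centralizer of $g$ is the direct product of $\langle g\rangle$ and the fundamental group of the configuration space of the resting particles in $\Gamma-\Lambda$.
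\end{lem}

\begin{proof}
Subdivide $\Gamma$ finely, with a tripod $\Lambda$ consisting of three edges. Then $UC_n\Gamma$ deformation retracts to the complex of $n$-tuples of disjoint closed cells \cite{Ab}. Consider the right-angled Artin group generated by the edges of $\Gamma$, with two edges commuting when they are disjoint. Reading the edges traversed by the particles gives a map $\phi$ from edge paths to this group, and $\phi$ is injective on fundamental groups \cite{CW}. Interchanging adjacent commuting letters, or cancelling adjacent inverse letters, is realized by a homotopy of paths. So every path is homotopic to one whose word is reduced.

The word $\phi(g)=\phi(g')$ is cyclically reduced and involves exactly the edges of the connected graph $\Lambda$. It is not a proper power, since each of these edges occurs once with positive exponent. As $\phi(\omega)$ commutes with it, Servatius' theorem shows that some $\phi(g^{-m}\omega)$ is a word in edges disjoint from $\Lambda$. A reduced path representing $g^{-m}\omega$ uses only such edges, which proves the first assertion. The second follows from this and the injectivity of $\phi$.
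\end{proof}

For a cycle $C$ and a component $K$ of $\Gamma-C$, let $j\colon B_2K\to G$ add a particle resting on $C$.

\begin{lem}\label{lem:retract}
If $K$ has an essential vertex and $B_2K$ is not cyclic, then $j$ has a left inverse $\rho\colon G\to B_2K$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centralizer}, the centralizer of an exchange $y$ in $B_2K$ is $\langle y\rangle$. Roots are unique in right-angled Artin groups, and so in $B_2K$. Hence a nontrivial power of $y$ has the same centralizer as $y$. It follows that $B_2K$ has trivial center.

Let $g\in G$ move the added particle once around $C$. Its centralizer $C_G(g)=\langle g\rangle\times j(B_2K)$ has center $\langle g\rangle$. After conjugating the standard generators of $A$, we may assume that $g$ is cyclically reduced, so that $C_A(g)=P\times\langle V^\perp\rangle$. The retraction $r$ maps $C_A(g)$ onto $C_G(g)$, and hence maps the central subgroup $P$ into $\langle g\rangle$.

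Let $q\colon A\to\langle V^\perp\rangle$ kill the other standard generators. Let $\rho$ be $r\circ q$ followed by the projection $C_G(g)\to B_2K$. For $h\in B_2K$ we have $j(h)\in P\cdot q(j(h))$. Applying $r$ and projecting gives $\rho(j(h))=h$.
\end{proof}

\subsection{Graphs with two disjoint cycles}
For disjoint cycles $C_1$ and $C_2$, let $K_1$ be the component of $\Gamma-C_1$ containing $C_2$, and let $K_2$ be the component of $\Gamma-C_2$ containing $C_1$.

Let $c\in B_2K_1$ move one particle around $C_2$, while the other rests inside an arc from $C_1$ to $C_2$ whose interior misses both cycles. By Lemma~\ref{lem:centralizer}, every element commuting with $c$ is even. The end of the arc on $C_2$ is an essential vertex of $K_1$, and an exchange there is odd. So $B_2K_1$ is not cyclic, and Lemma~\ref{lem:retract} gives a left inverse $\rho$ of $j\colon B_2K_1\to G$. Note that both resting particles of $j(c)$ lie in $K_2$.

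\begin{lem}\label{lem:exchanges}
For $i=1,2$, let $y_i$ be an exchange at a vertex of $K_i$ with the third particle resting on $C_i$. Then $y_1$ and $y_2$ are distinct in $H_1(G;\Z_2)$.
\end{lem}

\begin{proof}
Let $\varepsilon\colon G\to\Z_2$ be $\rho$ followed by the parity of the permutation. Since $y_1$ is conjugate to the image under $j$ of an exchange, $\varepsilon(y_1)=1$. Some conjugate $y_2'$ of $y_2$ is a motion in $K_2$ of the resting particles of $j(c)$, so it commutes with $j(c)$. Then $\rho(y_2')$ commutes with $c$, and hence $\varepsilon(y_2)=0$.
\end{proof}

\begin{pro}\label{pro:N7}
$\Gamma$ has no triad, and it contains none of $N_7,N_8,N_9,N_{10}$.
\end{pro}

\begin{proof}
Given a triad $(C_1,C_2,w)$, take for $y_1$ and $y_2$ the same exchange at $w$. The third particle can travel from $C_1$ to $C_2$ avoiding $w$. So $y_1$ and $y_2$ are conjugate, contrary to Lemma~\ref{lem:exchanges}. A copy of $N_7$ gives a triad.

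In each other case we choose disjoint cycles $C_1,C_2$ and a $\Theta$ with poles $w_1,w_2$. In $N_8$ and $N_9$, take the given $\Theta$, and let $C_1$ and $C_2$ be the loops attached, directly or as lollipops, at $w_2$ and $w_1$ respectively. In $N_{10}$, let $w_1$ be the vertex carrying the lollipop and $C_2$ its loop. Let $w_2$ be the vertex of valency 4 in $\Delta$, and let $C_1$ be the pair of parallel edges missing $w_1$. Take the $\Theta$ obtained from $\Delta$ by deleting one edge of $C_1$.

In all three cases $w_i\in K_i$, and $C_i$ is connected to $\Theta-w_i$ in $\Gamma-w_i$. Let $y_i$ be the exchange in $\Theta$ at $w_i$, with the third particle on $C_i$. Up to conjugacy, the third particle may be put on any one chosen arc of $\Theta$. Multiplying the relation of Lemma~\ref{lem:theta}(1) by this arc shows that $y_1$ and $y_2$ agree in $H_1(G;\Z_2)$. This contradicts Lemma~\ref{lem:exchanges}.
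\end{proof}

\begin{pro}\label{pro:N4}
$\Gamma$ contains none of $N_4,N_5,N_6$.
\end{pro}

\begin{proof}
Each of these graphs consists of disjoint cycles $C_1,C_2$ joined by two arcs $e,e'$ with disjoint interiors. An essential vertex of $\Gamma$ inside one of the arcs would form a triad with the cycles. So $e$ and $e'$ are edges of $\Gamma$.

Let $c$ and $c'$ be the loops in $B_2K_1$ described above, with the resting particle on $e$ and on $e'$. The configuration space of two points in $K_2$ is connected, so $j(c)$ and $j(c')$ are conjugate in $G$. Applying $\rho$, we find that $c$ and $c'$ are conjugate in $B_2K_1$. By Lemma~\ref{lem:centralizer}, the resting particle can then travel from $e$ to $e'$ in $K_1-C_2$. But $e$ and $e'$ are different components of this space.
\end{proof}

\subsection{Graphs containing $N_3$}

\begin{pro}\label{pro:N3}
$\Gamma$ does not contain $N_3$.
\end{pro}

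\begin{proof}
Suppose that it does, and call the three vertices $x,u,v$. By Proposition~\ref{pro:N1}, the six arcs are edges of $\Gamma$. Let $C$ be the cycle formed by the two edges from $u$ to $v$, and let $K$ be the component of $\Gamma-C$ containing $x$. The edges $e_1,e_2$ from $x$ to $u$ and $e_3,e_4$ from $x$ to $v$ are rays of $K$.

Let $y$ and $y'$ be the exchanges at $x$ on $e_1,e_2,e_3$ and on $e_1,e_2,e_4$. The 1-cells $(e_3)_xe_1$ and $(e_4)_xe_1$ lie in no square of $X_2(K)$. The loop $y$ crosses the first once and misses the second, and $y'$ does the opposite. So $y$ and $y'$ are independent in $H_1(B_2K;\Z_2)$. By Lemma~\ref{lem:retract}, $j(y)$ and $j(y')$ are distinct in $H_1(G;\Z_2)$.

On the other hand, fix an edge $e$ of $C$. Apply Lemma~\ref{lem:theta}(1) to the two graphs $e_1\cup e_2\cup e_3\cup e$ and $e_1\cup e_2\cup e_4\cup e$. In $H_1(B_2\Gamma;\Z_2)$, both $y$ and $y'$ equal the exchange at $u$ on $e_1,e_2,e$. Multiplication by $e$ gives a contradiction.
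\end{proof}

Propositions~\ref{pro:N1}, \ref{pro:N2}, \ref{pro:N7}, \ref{pro:N4} and \ref{pro:N3} prove Theorem~B.

\section{Conjectures}\label{s:five}

We first record what is now known about nuclei.

\begin{cor}\label{cor:nuclei}
The 3-nuclei are exactly $N_1,\dots,N_{10}$. For every $n\ge3$, $B_n\Gamma$ is a right-angled Artin group if and only if $\Gamma$ contains no $n$-nucleus.
\end{cor}

\begin{proof}
By Theorems~A and B and the results of \cite{KKP,KLP}, it suffices to see that no $N_i$ contains another. Among the ten graphs, only $N_1$ has a $\Theta$ with essential vertices inside two arcs, only $N_2$ contains $\Theta_4$, and only $N_7$ has a triad. Only $N_4,N_5,N_6$ have two disjoint cycles in one core, and these have first Betti number 3. The graphs $N_3,N_8,N_9,N_{10}$ have first Betti number 4, the largest on the list. Finally, a graph without rays has no proper connected subgraph with the same first Betti number.
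\end{proof}

Our results do not decide the case of two strands, where more than sixty nuclei are reported in \cite{KKP}. It is the only case left of their conjecture on nuclei.

\begin{con}[Kim--Ko--Park]
$B_2\Gamma$ is a right-angled Artin group if and only if $\Gamma$ contains no 2-nucleus.
\end{con}

Theorems~A and B prove the following for $n=3$, and we expect it in general.

\begin{con}
If $B_n\Gamma$ is a retract of a right-angled Artin group, then it is a right-angled Artin group.
\end{con}

\end{document}
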